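\documentclass[a4paper,11pt]{amsart}

\title{Gardam's complex unit is a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}[2]{\langle \, #1 \, | \, #2 \, \rangle}
\newcommand{\gen}[1]{\langle #1 \rangle}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
    Gardam's counterexample to the unit conjecture over $\C$ follows by hand from a single factorization of $z - z^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

For a field $K$ and a torsion-free group $G$, the units $\lambda g$ of $K[G]$ with $\lambda \in K^\times$ and $g \in G$ are called \emph{trivial}.
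The unit conjecture of Higman and Kaplansky predicted that there are no others.
It fails for the Hantzsche--Wendt group $P$, as shown by Gardam over $\F_2$ \cite{Gardam21}, by Murray in every positive characteristic \cite{Murray21}, and then by Gardam over $\C$ \cite{Gardam23}.
The complex unit has $21$ terms, and the proof in \cite{Gardam23} is a machine multiplication by a $21$-term inverse.

Recently O'Neill and Astra found non-trivial units in $\Z[P]$ \cite{ONeillAstra26}.
We know their work through Bartholdi and Mikhailov \cite{BartholdiMikhailov26}, whose simplification of it is the shortest earlier computer-free proof in characteristic~$0$ that we are aware of.
The idea, which belongs to these two papers, is to form a commutator whose denominators cancel.
In \cite{BartholdiMikhailov26} a divisibility argument produces an element with $20$ terms, from which one builds an element with $183$ terms and then a unit with $1087$ terms.
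A further computation shows that this unit is non-trivial.
That argument does not address the $21$-term element.

We show that the $21$-term element is itself such a commutator, and that it is reached in one step.
For a translation $z \in P$ we write down two elements $T$ and $S$, of $8$ terms each, with
\[
    TS = z - z^{-1}.
\]
Checking this takes seven products of two binomials.
Every element of $P$ centralizes or inverts $z$, so $Tz - zT$ is a multiple of $z - z^{-1}$ and the denominator in $TzT^{-1}$ cancels.
Gardam's unit turns out to be exactly $z^{-1}TzT^{-1}$.
The factorization and this description of the unit are, as far as we know, new.
The whole proof is in Section~\ref{section:commutator}.

\section{The commutator}
\label{section:commutator}

\begin{thm}[Gardam]
    \label{thm:complex}
    In the torsion-free group
    \[
        P = \gp{a, b}{b^{-1} a^2 b = a^{-2}, \, a^{-1} b^2 a = b^{-2}}
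    \]
    write $x = a^2$, $y = b^2$ and $z = (ab)^2$.
    If $\zeta \in \C$ is a primitive 8th root of unity and $i = \zeta^2$, then
    \begin{align*}
        \alpha = 1 &+ i \big(x - x^{-1} - y + y^{-1} \big) z^{-1} \\
        &+ \zeta \big(-i x^{-1} + 1 - x^{-1} y^{-1} z + i y z \big) a \\
        &+ \zeta \big( x^{-1} y^{-1} z - i x z + i y^{-1} z^2 - z^2 \big) b \\
        &+ i \big( (-i x^{-1} - i y)(1 - z^{-1}) + (-1 + x^{-1} y)(1 + z^{-1}) \big) z^{-1} ab
    \end{align*}
    is a non-trivial unit of $\C[P]$.
\end{thm}

We first recall the standard description of $P$.
The relations say that $a$ inverts $y$ and $b$ inverts $x$.
They give $z(ba)^2 = ab \, y^{-1} x \, ba = 1$, and since $a^{-1}za = (ba)^2 = bzb^{-1}$, both $a$ and $b$ invert $z$.
Hence $H = \gen{x, y, z}$ is abelian and normal, with transversal $1, a, b, ab$.
In the action on $\R^3$ given by $a(u,v,w) = (u+1, 1-v, -w)$ and $b(u,v,w) = (-u, v+1, 1-w)$, the elements $x, y, z$ are independent translations, so $H \cong \Z^3$.
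An element outside $H$ squares to an odd power of $x$, $y$ or $z$, so $P$ is torsion-free.

We give $\C[P]$ the $\Z/2$-grading in which $a$ and $b$ are odd.
Even elements commute with $z$, and an odd element $\eta$ satisfies $\eta z = z^{-1} \eta$.
Thus $d = z - z^{-1}$ commutes with even elements and anticommutes with odd ones.
As usual (see for instance \cite{Passman21}), the action of $\C[P]$ on itself, a free $\C[H]$-module of rank $4$, embeds it in the $4 \times 4$ matrices over the field $\C(x,y,z)$.
There $d$ is the invertible matrix $\operatorname{diag}(d, -d, -d, d)$.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
    Put $g = \zeta z a$ and $h = \zeta z^2 b$.
    Then $g^2 = ix$ and $h^2 = iy$, so
    \begin{equation}
        \label{eq:squares}
        g^{\pm 1} h^2 g^{\mp 1} = -h^{-2}, \qquad h^{\pm 1} g^2 h^{\mp 1} = -g^{-2}.
    \end{equation}
    The element $gh = i z^{-1} ab$ has square $-z^{-1}$, which is the first of the relations
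    \begin{equation}
        \label{eq:swap}
        \begin{aligned}
            h^{-1} g^{-1} &= -z g h, &\qquad h g^{-1} &= z g h^{-1}, \\
            h^{-1} g &= z g^{-1} h, & h g &= -z g^{-1} h^{-1}.
        \end{aligned}
    \end{equation}
    The other three follow from it by \eqref{eq:squares}, on multiplying by $h^2$ on the left, by $g^2$ on the right, or both.
    Define the binomials
    \begin{align*}
        p &= g + g^{-1}, & r &= h g^{-1} + h^{-1} g = z (g h^{-1} + g^{-1} h), \\
        q &= h + h^{-1}, & s &= g h + g^{-1} h^{-1} = -z^{-1} (h g + h^{-1} g^{-1}),
    \end{align*}
    and abbreviate $e = g^2 h + g^{-2} h^{-1}$ and $f = h^2 g + h^{-2} g^{-1}$.
    We expand the following products with \eqref{eq:squares}, using the second expressions for $r$ and $s$ in the third row:
    \begin{equation}
        \label{eq:products}
        \begin{gathered}
            \begin{aligned}
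                qp &= r - zs, &\qquad pq &= z^{-1} r + s, \\
                rp &= q - e, & ps &= q + e, \\
                rq &= z(p - f), & qs &= -z(p + f),
            \end{aligned} \\
            rs = h^2 - g^2 - g^{-2} + h^{-2} = q^2 - p^2.
        \end{gathered}
    \end{equation}

    \emph{The factorization.}
    Let
    \[
        T = (1 + z + r) + (p + q), \qquad S = (1 - z^{-1} - s) + (q - p),
    \]
    where in each case the first bracket is even and the second is odd.
    By \eqref{eq:products}, the even part of $TS$ is
    \[
        d + (r - zs) - (z^{-1} r + s) - rs + (pq - qp + q^2 - p^2) = d,
    \]
    and the odd part is
    \begin{multline*}
        (1 + z)(q - p) + (1 - z)(p + q) + (rq - qs) - (rp + ps) \\
        = (2q - 2zp) + 2zp - 2q = 0.
    \end{multline*}
    So $TS = d$.

    \emph{The unit.}
    It follows that $T$ is an invertible matrix, with
    \[
        d \, T^{-1} = d S d^{-1} = (1 - z^{-1} - s) - (q - p).
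    \]
    Since $T z^{\pm 1} - z^{\pm 1} T = \pm (p + q) d$, we obtain
    \[
        T z^{\pm 1} T^{-1} = z^{\pm 1} \pm W, \qquad \text{where } W = (p + q)(1 - z^{-1} - s + p - q).
    \]
    These two conjugates are inverse to each other and both lie in $\C[P]$.
    Therefore $z^{-1} T z T^{-1} = 1 + z^{-1} W$ is a unit of $\C[P]$.

    \emph{Its coefficients.}
    By \eqref{eq:products} again,
    \[
        W = (p^2 - q^2) + (p + zf) - (zq + e) + \big( (1 - z^{-1}) r - (1 + z) s \big).
    \]
    Substituting $g^{-1} = -i x^{-1} g$ and $h^{-1} = -i y^{-1} h$ gives
    \begin{align*}
        p^2 - q^2 &= i (x - x^{-1} - y + y^{-1}), \\
        p + zf &= \zeta (1 - i x^{-1} + i y z - x^{-1} y^{-1} z) \, z a, \\
        zq + e &= \zeta (z^2 - i y^{-1} z^2 + i x z - x^{-1} y^{-1} z) \, z b, \\
        r &= i (-i x^{-1} - i y) \, ab, \\
        s &= i (1 - x^{-1} y) \, z^{-1} ab.
    \end{align*}
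    Hence $1 + z^{-1} W = \alpha$, the four summands of $W$ giving the four lines of the statement.
    The support of $\alpha$ contains five distinct elements of $H$, so $\alpha$ is non-trivial.
\end{proof}

The proof also yields the inverse, $\alpha^{-1} = 1 - Wz$, and with it the specializations to finite fields noted in \cite{Gardam23}.

\begin{cor}
    The formula for $\alpha$ defines a non-trivial unit over every non-zero commutative ring with an element $\zeta$ such that $\zeta^4 = -1$.
\end{cor}

\begin{proof}
    Both $\alpha$ and $\alpha^{-1}$ have coefficients in $\Z[\zeta] \cong \Z[t]/(t^4 + 1)$.
    The non-zero coefficients of $\alpha$ are powers of $\zeta$, so none of them vanishes on specializing.
\end{proof}

\section{Finding the conjugator}

This section is motivation only.
The formulas for $\alpha$ and $\alpha^{-1}$ in \cite{Gardam23} show that $u = z\alpha$ satisfies $u + u^{-1} = z + z^{-1}$.
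So $u$ and $z$ are roots of the same quadratic polynomial over the centre of $\C[P]$, and $u (u - z^{-1}) = (u - z^{-1}) z$.
This suggests looking for a short conjugator by removing from $u - z^{-1}$ a right factor that commutes with $z$.

The pattern of coefficients observed in \cite[Remark~2]{Gardam23} suggests absorbing $\zeta$ into the generators.
After that the terms pair off into binomials, and one finds
\[
    u - z = T (p - q), \qquad u - z^{-1} = T (1 - z^{-1} - s).
\]
The difference of these two equations is $TS = z - z^{-1}$, which no longer mentions $u$ and can be taken as the starting point.

\section{Beyond eighth roots of unity}

Now take $g = za$ and $h = z^2 b$, without the factor $\zeta$, and define $p, q, r, s, T \in \Z[P]$ as before, using the first expressions for $r$ and $s$.
The coefficients $-1$ in \eqref{eq:squares} and \eqref{eq:swap} become $+1$, and the same seven products give
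\begin{gather*}
    qp = r + zs, \qquad pq = z^{-1} r + s, \\
    rp = ps, \qquad rq = qs, \qquad rs = p^2 + q^2 - 4.
\end{gather*}
Put $S = (1 + z^{-1} + s) - (p + q)$, and let $\theta$ be the central element $z + z^{-1}$.
The odd part of $TS$ is $(p + q)s - r(p + q) = 0$, so
\[
    TS = 2 + \theta + qp + pq + rs - (p + q)^2 = \theta - 2.
\]
This is central and is an invertible matrix, so $ST = \theta - 2$ as well.

Here one sees what $\zeta$ was for.
The element $\theta - 2 = z^{-1}(z - 1)^2$ has a double root, so in characteristic~$0$ it divides no $z^n - z^{-n}$ with $n \geq 1$.
Bartholdi and Mikhailov remove this obstacle with a second conjugation.
We borrow that step from \cite{BartholdiMikhailov26}, including the choice of polynomials, and use $T$ in place of their $20$-term element.
This shortens the existence proof over $\Z$ too, although we do not recover their further statements on unitarity and on reduction to arbitrary rings.

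\begin{thm}[O'Neill--Astra]
    The ring $\Z[P]$ has non-trivial units.
\end{thm}

\begin{proof}
    Let $\gamma = ab + (ab)^{-1}$, so that $\gamma^2 = \theta + 2$, and put
    \[
        \xi = \theta^2 + \theta - 3 + T \gamma S, \qquad \xi' = \theta^2 + \theta - 3 - T \gamma S.
    \]
    Then
    \[
        \nu = \xi \xi' = (\theta^2 + \theta - 3)^2 - (\theta - 2)^2 (\theta + 2) = z^{-4} + z^{-3} + \dots + z^4
    \]
    is central and divides $z^9 - z^{-9}$.
    Write $\xi_0$ and $\xi_1$ for the even and odd parts of $\xi$.
    The element $u = \xi z^9 \xi^{-1}$ is a unit of $\Z[P]$, because
    \[
        u^{\pm 1} = z^{\pm 9} \pm \xi_1 \, \frac{z^9 - z^{-9}}{\nu} \, \xi'.
    \]
    If $u$ were trivial, then $u + u^{-1} = z^9 + z^{-9}$ would force $u = z^{\pm 9}$.
    This would mean $\xi z^9 = z^{\pm 9} \xi$, and so $\xi_1 = 0$ or $\xi_0 = 0$.

    To rule this out, set $y = z = 1$.
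    This maps $P$ onto the infinite dihedral group $\gp{a, b}{b^2, (ab)^2}$ and respects the grading.
    In the image $p = a + a^{-1}$ is central, $q = 2b$, $r = s = pb$ and $\gamma = 2ab$.
    Thus $T$ maps to $(2 + p)(1 + b)$, while $S$ maps to $(2 - p)(1 - b)$, and $\xi$ maps to
    \[
        3 + 2 (4 - p^2)(1 + b) \, ab \, (1 - b) = 3 + 2 (a - a^{-1})^3 (1 - b).
    \]
    The even and odd parts of this element are both non-zero.
\end{proof}

\end{document}
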